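\documentclass[fleqn,12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\FT}{\mathcal{F}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{An exact relation between vector meson photoproduction and the two-photon dilepton continuum in nucleus-nucleus collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-photon production of lepton pairs is the main background to coherent $J/\Psi$ production in ultra-peripheral collisions. We show that the two processes are related by Gauss's law at every impact parameter. For a photoproduction amplitude that follows the nuclear charge density, the mid-rapidity signal-to-background ratio at lowest order is a known constant times $p_T^2\sin^2\theta$. The photon flux, the two-source interference and the Coulomb breakup probability all cancel. The result is exact at any beam energy for one linear polarization, and we bound the correction for the other. For a general nuclear profile, the ratio measures $d\sigma/dt$ with an explicitly bounded remainder. The two processes also interfere. The resulting charge asymmetry is obtained in closed form and determines the phase of the photonuclear amplitude.
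\end{abstract}

\section{Introduction}

Coherent $J/\Psi$ photoproduction at RHIC and the LHC has become a standard probe of the gluons in a nucleus; see \cite{review} for a recent review. The meson is usually detected as a lepton pair with small total transverse momentum. Such pairs are also produced by $\gamma\gamma\rightarrow\ell^+\ell^-$. Nystrand \cite{Nystrand} added the two cross sections in a Monte Carlo simulation and found that the continuum is an important background, which an upper cut on the pair $p_T$ cannot remove.

Both processes have since been calculated as functions of impact parameter and photon polarization. Li, Zhou and Zhou predicted a $\cos4\phi$ modulation of the continuum \cite{LZZ}. The $p_T$ spectrum and $\cos2\phi$ modulation of vector mesons have been computed in \cite{Xing,Brandenburg,MSS}, including the two-source interference of Klein and Nystrand \cite{KN00}. These calculations treat the processes separately and evaluate them numerically. Measurements rely on models in a similar way. To obtain $d\sigma/dt$, ALICE divided by a calculated flux, applied an interference correction of up to 11.6\%, and unfolded the photon transverse momentum \cite{ALICEt}. The continuum has been used for normalization, but through its calculated cross section \cite{ALICE13}.

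We show here that the continuum amplitude is itself a two-source photoproduction amplitude, with the charge density as the target. The background therefore contains the same flux, photon transverse momentum and interference pattern as the signal. This gives the signal-to-background ratio in closed form (Section 5), a determination of $d\sigma/dt$ without the three model inputs just listed (Section 6), and the signal-background interference omitted in \cite{Nystrand} (Section 7). We are not aware of an earlier statement of this relation.

The derivations use the equivalent photon approximation, $s$-channel helicity conservation, and the lowest order in the coupling to the leptons. The lepton mass and the pair transverse momentum are neglected in comparison with the lepton transverse momentum. ``Exact'' means exact within this framework. Soft-photon radiation \cite{Hatta,Brandenburg} and detector resolution must be folded in before a comparison with data. No such comparison is made here.

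\section{The equivalent photon field}

Consider two identical spherical nuclei with charge $Z$, form factor $F$ and Lorentz factor $\gamma$, at transverse positions $\vv b_{1,2}=\pm\vv b/2$. A pair with mass $M$ and rapidity $y$ takes the energies $\omega_{1,2}=Me^{\pm y}/2$ from them. With $\kappa_j=\omega_j/\gamma$, the field of nucleus $j$ is
\begin{equation}
\vv e_j=-\nabla\Phi_j\,,\qquad
\Phi_j(\vv x)=\int\frac{d^2q}{2\pi}\,e^{i\vv q\cdot(\vv x-\vv b_j)}\,\frac{F(q^2+\kappa_j^2)}{q^2+\kappa_j^2}\;.
\end{equation}
The number of photons per $d\ln\omega\,d^2x$ is $(Z^2\alpha/\pi^2)|\vv e_j|^2$. Outside the nucleus, $\Phi_j=K_0(\kappa_j|\vv x-\vv b_j|)$.

Let $\rho_j$ be the transverse charge profile centered at $\vv b_j$, with Fourier transform $F(q^2+\kappa_j^2)$. Since $(-\nabla^2+\kappa_j^2)\Phi_j=2\pi\rho_j$,
\begin{equation}
\label{gauss}
\nabla\times\vv e_j=0\,,\qquad \nabla\cdot\vv e_j=2\pi\tilde\rho_j\,,\qquad
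\tilde\rho_j=\rho_j-\frac{\kappa_j^2}{2\pi}\Phi_j\;.
\end{equation}

As in \cite{BKN}, the event selection is described by a probability $W(b)$, common to both processes. It may contain the hadronic veto, a Coulomb breakup mode (0n0n, Xn0n, XnXn), or a centrality selection. We require only $0\le W\le1$.

The transverse momentum of the pair is denoted by $\vv P$ and defines the $x$ axis. We write $a_\pm=a_x\pm ia_y$ for any transverse vector and $\FT[f]=\int d^2x\,e^{-i\vv P\cdot\vv x}f(\vv x)$. For vector amplitudes depending on $\vv P$ and $\vv b$, define
\begin{equation}
\begin{split}
\langle A,B\rangle&=\int d^2b\,W\,(A_xB_x^*+A_yB_y^*)\,,\qquad \|A\|^2=\langle A,A\rangle\,,\\
\langle A,B\rangle'&=\int d^2b\,W\,(A_xB_x^*-A_yB_y^*)\;.
\end{split}
\end{equation}
Integrals of $A_xB_y^*$ vanish by reflection in the $x$ axis.

\section{Dilepton Production Amplitudes}

Let $T_j(\vv x)$ be the complex, azimuthally symmetric amplitude for coherent photoproduction on nucleus $j$. It is normalized so that $d\sigma/dt=|\hat T(q)|^2/4\pi$, where $\hat T$ is the Fourier transform. For purely absorptive diffraction it is $i$ times a positive function. Either nucleus can emit the photon, so the meson is produced with the vector amplitude \cite{KN00,Xing}
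\begin{equation}
\label{V}
\vv V=\FT[\,\vv e_1T_2+\vv e_2T_1\,]\;.
\end{equation}
Its propagation and conversion to a virtual photon give the factor
\begin{equation}
d(M)=\frac{c_VM_V^2}{M_V^2-M^2-iM_V\Gamma}\,,\qquad c_V^2=\frac{3\Gamma_{\ell\ell}}{\alpha M_V}\,,\qquad c_V>0\;.
\end{equation}

Let $\theta$ be the polar angle of the $\ell^+$ in the pair rest frame. Its transverse momentum $\vv k$ in that frame has length $k=(M/2)\sin\theta$ and azimuth $\phi$. Put $\zeta=(1+\cos\theta)/2$. The pair wave function of a photon with polarization $\vv e$ is \cite{BKS}
\begin{equation}
\psi(\vv e)=\zeta\,\frac{e_+}{k_+}-(1-\zeta)\,\frac{e_-}{k_-}
\end{equation}
for one lepton helicity configuration. For the other, $\zeta$ and $1-\zeta$ are exchanged. The splitting probability is $(\alpha/16\pi^2)\,k^2\sum|\psi|^2\,d\Omega\,dM^2/M^2$, summed over the two configurations.

Suppose that a photon from nucleus 1 crosses nucleus 2. The amplitude for a pair to emerge is $(S_{\ell\ell}-S_\gamma)\psi$, where $S_{\ell\ell}$ and $S_\gamma$ describe scattering after and before the splitting. The resonance contributes $S_\gamma-1=i\,d\,T_2$. The $\ell^\pm$ acquire the Coulomb phases $\mp2Z\alpha\Phi_2$. For a small pair with separation $\vv r=\vv x_{\ell^+}-\vv x_{\ell^-}$, this gives $S_{\ell\ell}-1=2iZ\alpha\,\vv r\cdot\vv e_2$. Replacing $\vv r$ by $i\,\partial/\partial\vv k$, we find the amplitude
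\begin{equation}
\FT\Big[\Big(-2Z\alpha\,\vv e_2\cdot\frac{\partial}{\partial\vv k}-i\,d\,T_2\Big)\psi(\vv e_1)\Big]\;.
\end{equation}
The coefficients of the fields are on-shell amplitudes. They do not depend on $\gamma$, so this high-energy argument fixes them for all $\kappa_j$.

The term with $T_1$ follows by a rotation through $\pi$ about $\vv k$. With azimuths measured from $\vv k$, the rotation exchanges $\zeta\leftrightarrow1-\zeta$ and $e_+\leftrightarrow e_-$, which changes the sign of both terms. The two-photon term is the same physical amplitude in both descriptions and is counted once. Hence $T_1$ enters with the same relative sign as $T_2$, and the total amplitude $\mathcal A$ is
\begin{equation}
\label{amp}
i\mathcal A=\frac{\zeta}{k_+}\Big(dV_++\frac{2iZ\alpha}{k_+}\FT[e_{1+}e_{2+}]\Big)
-\frac{1-\zeta}{k_-}\Big(dV_-+\frac{2iZ\alpha}{k_-}\FT[e_{1-}e_{2-}]\Big).
\end{equation}
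Multiplying the photon density, the splitting probability and $d^2P/4\pi^2$ gives
\begin{equation}
\label{norm}
\frac{d\sigma}{dy\,dM^2d\Omega\,d^2P}=\frac{Z^2\alpha^2}{64\pi^6M^2}\int d^2b\,W\,k^2\sum|\mathcal A|^2\;.
\end{equation}

The normalization can be checked on each process. The two-photon term reproduces the product of two photon densities and the Breit-Wheeler cross section $(\alpha^2/M^2)(1+\cos^2\theta)/\sin^2\theta$. The resonant term uses
\begin{equation}
\label{dint}
\int dM^2\,|d|^2=\frac{3\pi M_V^2}{\alpha}\,B_{\ell\ell}\,,\qquad B_{\ell\ell}=\Gamma_{\ell\ell}/\Gamma\,,
\end{equation}
and reproduces the meson cross section times the branching ratio.

\section{The Continuum as a Photoproduction Amplitude}

Equation~\ref{gauss} is equivalent to $(\partial_x\mp i\partial_y)\,e_{j\pm}=2\pi\tilde\rho_j$. The product rule then gives
\begin{equation}
(\partial_x\mp i\partial_y)\,(e_{1\pm}e_{2\pm})=2\pi\,(e_{1\pm}\tilde\rho_2+e_{2\pm}\tilde\rho_1)\;.
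\end{equation}
The fields decay exponentially, so there is no boundary term in the Fourier transform, and
\begin{equation}
\label{identity}
iP_\mp\,\FT[e_{1\pm}e_{2\pm}]=2\pi U_\pm\,,\qquad
\vv U=\FT[\,\vv e_1\tilde\rho_2+\vv e_2\tilde\rho_1\,]\;.
\end{equation}
The amplitude $\vv U$ is Eq.~\ref{V} with $T_j$ replaced by $\tilde\rho_j$. This holds at every rapidity, for every form factor and for every $\vv b$, including overlapping nuclei.

The physical reason is that two photons couple to a light pair through the traceless part of the Maxwell stress tensor, whose divergence is a force density. In momentum space the algebra is that of the Gunion-Bertsch amplitude for gluon radiation \cite{GB}.

With $\lambda=4\pi Z\alpha/(Pk)$, Eq.~\ref{amp} becomes
\begin{equation}
ik\mathcal A=\zeta Y_+-(1-\zeta)Y_-\,,\qquad
Y_\pm=e^{\mp i\phi}\big(dV_\pm+\lambda e^{\mp i\phi}U_\pm\big)\;.
\end{equation}
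The helicity sum is
\[
k^2\sum|\mathcal A|^2=\tfrac12(1+\cos^2\theta)\,(|Y_+|^2+|Y_-|^2)-\sin^2\theta\;\Re(Y_+Y_-^*)\;.
\]
By reflection symmetry, $\int d^2b\,WA_\pm B_\pm^*=\langle A,B\rangle$ and $\int d^2b\,WA_\pm B_\mp^*=\langle A,B\rangle'$. The complete cross section is therefore
\begin{multline}
\label{master}
\frac{d\sigma}{dy\,dM^2d\Omega\,d^2P}=\frac{Z^2\alpha^2}{64\pi^6M^2}\Big\{(1+\cos^2\theta)\Big[|d|^2\|V\|^2+\lambda^2\|U\|^2\\
+2\lambda\,\Re\big(d\langle V,U\rangle\big)\cos\phi\Big]
-\sin^2\theta\,\Big[|d|^2\langle V,V\rangle'\cos2\phi\\
+2\lambda\,\Re\big(d\langle V,U\rangle'\big)\cos3\phi+\lambda^2\langle U,U\rangle'\cos4\phi\Big]\Big\}\;.
\end{multline}
The meson decays with the familiar $1+\cos^2\theta$ distribution. The $\sin^2\theta$ form in Eq.~7 of \cite{Nystrand} applies to spinless decay products.

\section{The Signal-to-Background Ratio}

Take a mass window centered on the resonance, with $\Gamma\ll\Delta M\ll M_V$. Let $S$ and $B$ be the resonance and continuum yields in it at fixed $P$ and $\theta$, integrated over $\phi$. The interference drops out of this integral. Equations~\ref{dint} and \ref{master} give
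\begin{equation}
\label{SBgen}
\frac SB=\frac{3B_{\ell\ell}M_V^3}{128\pi Z^2\alpha^3\Delta M}\;P^2\sin^2\theta\;\frac{\|V\|^2}{\|U\|^2}\;.
\end{equation}

In this section and the next we set $y=0$, so that $\kappa_1=\kappa_2=\kappa$ and both targets are probed at the same energy. By symmetry, the correction at small $y$ is of order $y^2$. Define $\vv C=\FT[\vv e_1\rho_2+\vv e_2\rho_1]$. Since $\vv e_1\Phi_2+\vv e_2\Phi_1=-\nabla(\Phi_1\Phi_2)$,
\begin{equation}
\label{D}
\vv U=\vv C+\vv D\,,\qquad \vv D=\frac{i\kappa^2}{2\pi}\,\vv P\;\FT[\Phi_1\Phi_2]\;.
\end{equation}
The vector $\vv D$ is parallel to $\vv P$. Thus $U_y=C_y$ at any beam energy.

Consider first the model of \cite{KN99} used in \cite{Nystrand}, in which the $t$ dependence is given by the nuclear form factor. Then $T_j=h\rho_j$ with a complex constant $h$, and $|h|^2=4\pi\,d\sigma/dt|_{t=0}$. It follows that $\vv V=h\vv C$ and $V_y=hU_y$.

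The $y$ components can be isolated experimentally. Let $\Pi_A=\langle A,A\rangle'/\|A\|^2$, so that $(1-\Pi_A)\|A\|^2=2\int d^2b\,W|A_y|^2$. By Eq.~\ref{master}, $\Pi_V$ is measured by the $\cos2\phi$ modulation of the signal and $\Pi_U$ by the $\cos4\phi$ modulation of the continuum. We obtain
\begin{equation}
\label{exact}
(1-\Pi_V)\,S=\frac{P^2\sin^2\theta}{P_0^2}\,(1-\Pi_U)\,B\,,\qquad
\frac1{P_0^2}=\frac{3B_{\ell\ell}M_V^3}{32Z^2\alpha^3\Delta M}\,\frac{d\sigma}{dt}\Big|_{t=0}\;.
\end{equation}
This is exact for every $W$, $F$ and $\gamma$.

The $x$ component is affected by $\vv D$, which is a calculable QED quantity. To bound it, put $a=q^2+\kappa^2$ and $a'=(\vv P-\vv q)^2+\kappa^2$. Parseval's theorem in $\vv b$, with $W\le1$ and $|F|\le1$, gives $\|D\|^2\le\kappa^4P^2\int d^2q\,(aa')^{-2}$. Since $a+a'\ge P^2/2$,
\[
\frac1{(aa')^2}=\frac{(1/a+1/a')^2}{(a+a')^2}\le\frac8{P^4}\Big(\frac1{a^2}+\frac1{a'^2}\Big)\;.
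\]
Each of the last two terms integrates to $\pi/\kappa^2$, so
\begin{equation}
\label{Dbound}
\|D\|\le4\sqrt\pi\;\kappa/P\;.
\end{equation}
For the $J/\Psi$, $\kappa=0.58$~MeV in Pb+Pb collisions at $\sqrt{s_{nn}}=5.02$~TeV. At the top RHIC energy $\kappa=14$~MeV, and Eq.~\ref{exact} should be used as it stands. When $\vv D$ can be neglected, $\vv V=h\vv U$ and
\begin{equation}
\label{law}
\frac SB=\frac{P^2\sin^2\theta}{P_0^2}\,,\qquad
\langle\cos2\phi\rangle_{J/\Psi}=\langle\cos4\phi\rangle_{\gamma\gamma}\;.
\end{equation}

The factor $P^2$ contains the whole effect of the two-source interference on the ratio. The two spectra depend on the breakup mode, but their ratio at fixed $P$ does not. It is also independent of centrality in hadronic collisions, provided the whole nuclei act in both processes and the medium affects neither. A centrality dependence would test these provisos without a calculation of the flux.

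The likelihood ratio in $(P,\theta)$ depends on $P\sin\theta$ alone. By the Neyman-Pearson lemma, the best cut in these variables against the continuum is a \emph{lower} cut on that product.

ALICE finds $d\sigma/dt=8.15$~mb/GeV$^2$ at $\langle|t|\rangle=3.2\times10^{-4}$~GeV$^2$ \cite{ALICEt}. A charge radius of 5.5~fm gives $F^2=0.92$ there, and hence 8.9~mb/GeV$^2$ at $t=0$. With $B_{\ell\ell}=5.96\%$,
\begin{equation}
P_0\approx8.3~\mathrm{MeV}\times(\Delta M/100~\mathrm{MeV})^{1/2}\;.
\end{equation}
Some values of $S/B$ are listed in Table~\ref{table:1}.

\begin{table}[htb]
\caption{Signal-to-background ratio (Eq.~\ref{law}) and charge asymmetry (Eq.~\ref{asym}) for the $J/\Psi$ in Pb+Pb collisions at $\sqrt{s_{nn}}=5.02$~TeV. The entries are for $y=0$, $\theta=90^\circ$, $\Delta M=100$~MeV and an imaginary amplitude. Radiation and resolution are not included.}
\label{table:1}
\begin{center}
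\begin{tabular}{lccc}
\hline
$P$ [MeV] & 10 & 25 & 50\\ \hline
$S/B$ & 1.5 & 9 & 36\\
$2\langle\cos\phi\rangle$ & $-3.7\%$ & $-2.3\%$ & $-1.2\%$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Gluon Profile vs.\ Charge Profile}

Shadowing is expected to make $T$ wider than $\rho$ \cite{GSZ}, and the data favor this \cite{ALICEt}. We now let $T$ be arbitrary. We assume that $T$ and $\rho$ vanish beyond a radius $R$ and that $W=0$ for $b<2R$. Each target then lies in the exterior field of the other nucleus.

For a radial profile $f$, let $\vv X[f]=\FT[\vv e_1f_2+\vv e_2f_1]$. Thus $\vv V=\vv X[T]$ and $\vv C=\vv X[\rho]$. With $\vv x$ measured from the center of nucleus 2, Graf's addition theorem gives
\begin{equation}
e_{1+}=-\kappa\sum_{n=-\infty}^{\infty}K_{n+1}(\kappa b)\,I_n(\kappa x)\,e^{i(n+1)\phi_b-in\phi_x}\;.
\end{equation}
The series converges geometrically, since $x/b\le1/2$. The other source is obtained from $\vv b\rightarrow-\vv b$. Defining $f^{(n)}=\int d^2x\,f(x)\,I_n(\kappa x)J_n(Px)$, we have
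\begin{equation}
\label{multipole}
X_+[f]=-\kappa\sum_n(-i)^nf^{(n)}K_{n+1}(\kappa b)\,e^{i(n+1)\phi_b}
\Big[e^{i\vv P\cdot\vv b/2}-(-1)^ne^{-i\vv P\cdot\vv b/2}\Big].
\end{equation}
The average of $e^{il\phi_b\pm iPb\cos\phi_b}$ over $\phi_b$ is $(\pm i)^lJ_l(Pb)$. Therefore
\begin{multline}
\label{gram}
\langle X[f],X[g]\rangle=2\kappa^2\sum_{n,m}f^{(n)}g^{(m)*}\int d^2b\,W\,K_{n+1}(\kappa b)K_{m+1}(\kappa b)\\
\times\big[\delta_{nm}-(-1)^mJ_{n-m}(Pb)\big]\;.
\end{multline}

At any $P$ with $\rho^{(0)}\ne0$, define
\begin{equation}
h(P)=T^{(0)}/\rho^{(0)}\,,\qquad w_n=T^{(n)}-h(P)\,\rho^{(n)}\;.
\end{equation}
Up to terms of order $\kappa^2R^2$ in the numerator and denominator, $h(P)=\hat T(P)/F(P^2)$. By linearity,
\[
\vv V=h(P)\,\vv C+\vv X[T-h(P)\rho]\;.
\]
The leading multipole is absent from the last term, because $w_0=0$. For each source in Eq.~\ref{multipole}, different $n$ are orthogonal in $\phi_b$. Applying the triangle inequality to the two sources gives
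\begin{equation}
\label{eps}
\|V-hC\|\le\varepsilon\,,\qquad
\varepsilon^2=4\kappa^2\sum_{n\ne0}|w_n|^2\int d^2b\,W\,K_{n+1}^2(\kappa b)\;.
\end{equation}
Together with Eq.~\ref{Dbound}, this proves
\begin{equation}
\label{bound}
\big|\,\|V\|-|h(P)|\,\|U\|\,\big|\le\varepsilon+4\sqrt\pi\,|h(P)|\,\kappa/P\;.
\end{equation}
For the $y$ components alone the last term is absent. Equation~\ref{SBgen} can now be solved for the photonuclear cross section:
\begin{equation}
\label{dsdt}
\frac{d\sigma}{dt}\Big|_{|t|=P^2}\simeq\frac{32Z^2\alpha^3\Delta M}{3B_{\ell\ell}M_V^3}\;
\frac{F^2(P^2)}{P^2\sin^2\theta}\;\frac SB\;,
\end{equation}
with the error controlled by Eq.~\ref{bound}. The right-hand side contains only the charge form factor, known constants, and two yields from the same event sample.

The remainder $\varepsilon$ is doubly suppressed. It vanishes when the profiles are proportional, and it starts one order higher in $R/b$ than the amplitude. For $\kappa b\ll1$, its leading term follows from $\kappa K_2w_1\rightarrow-Fh'(P)/b^2$.

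As an estimate, take untagged Pb+Pb collisions with $W=1$ for $b>b_0=14.2$~fm, and $P=50$~MeV. Then $\|C\|^2\approx4\pi F^2L$, with $L=\ln(1.123/\kappa b_0)-1/2\approx2.8$. Let the mean square radius of $T$ exceed that of the charge by 3~fm$^2$, a 5\% larger radius. This lowers $|h|^2$ by about 6\% and gives $|h'/h|\approx0.25$~fm. The leading term of $\varepsilon$, relative to $|h|\,\|C\|$, is $|h'/h|/(b_0\sqrt L)\approx1\%$. The bound on $\|D\|/\|C\|$ is about 2\%, and $\vv D$ can be calculated and removed. The actual leading profile correction to $S/B$ comes from the $(n,m)=(1,0)$ term of Eq.~\ref{gram}. Its relative size is
\begin{equation}
2\,\Re\frac{h'}{h}\;\frac1L\int_{b_0}^\infty\frac{db}{b^2}\,J_1(Pb)\;.
\end{equation}
This is below 0.5\% in magnitude, since $|J_1|<0.35$ in the range of integration. The approximation deteriorates near the zeros of $F$, where Eq.~\ref{gram} should be used in full.

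\section{Interference between the Meson and the Continuum}

Interference with the Bethe-Heitler process is a classic way to measure a photoproduction phase \cite{Alv}. It has been worked out for timelike Compton scattering by Berger, Diehl and Pire \cite{BDP}, and for the $J/\Psi$ near threshold by Gryniuk and Vanderhaeghen \cite{GV}. In ultra-peripheral collisions, $\cos\phi$ and $\cos3\phi$ terms have been computed numerically for pion pairs by Hagiwara et al.\ \cite{Hagiwara} and recently by Zhou \cite{Zhou}. For leptons, Eq.~\ref{identity} gives them in closed form.

These terms are odd under $\ell^+\leftrightarrow\ell^-$. Each squared amplitude is even by charge conjugation, so its corrections in $P/k$ cannot imitate them. We neglect the non-resonant Compton amplitude, which is smooth in $M$.

For a narrow resonance and $m=M-M_V$, the factor $d$ tends to $-(c_VM_V/2)\,[\mathrm{PV}(1/m)-i\pi\delta(m)]$. Let $g(m)$ be the normalized mass resolution function, and $\tilde g(m)=\pi^{-1}\mathrm{PV}\!\int dm'\,g(m')/(m-m')$ its Hilbert transform. The observed line shape of the $\cos\phi$ term is
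\begin{equation}
\label{shape}
\Re\big(d\langle V,U\rangle\big)\rightarrow-\frac{\pi c_VM_V}{2}\Big[g(m)\,\Im\langle V,U\rangle+\tilde g(m)\,\Re\langle V,U\rangle\Big]\;.
\end{equation}
The function $g$ is measured by the peak itself, and $\tilde g$ is orthogonal to it. The two coefficients can therefore be separated even though $\Gamma$ is not resolved.

For real profiles, inversion of $\vv x$ gives $\vv V(\vv P,\vv b)^*=-\vv V(\vv P,-\vv b)$, and likewise for $\vv U$. Since $W$ is even in $\vv b$, $\langle V,U\rangle$ is then real. By linearity, the two coefficients in Eq.~\ref{shape} are the same real functional of $\Im T$ and of $\Re T$. If $T_1$ and $T_2$ have a common phase $\delta$, the ratio of the coefficient of $\tilde g$ to that of $g$ is exactly
\begin{equation}
\cot\delta=\Re T/\Im T\;.
\end{equation}
This holds for any profile, flux and breakup mode.

Over the symmetric window, Eq.~\ref{shape} gives $\int dM^2\,\Re(d\langle V,U\rangle)=-\pi c_VM_V^2\,\Im\langle V,U\rangle$. We insert this in Eq.~\ref{master} and use Eq.~\ref{dint}:
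\begin{equation}
\label{asymgen}
2\langle\cos\phi\rangle=-\eta\;\frac{2\sqrt{SB}}{S+B}\;\frac{\Im\langle V,U\rangle}{\|V\|\,\|U\|}\,,\qquad
\eta=\sqrt{\frac{\pi\Gamma}{2\Delta M}}\;.
\end{equation}
The Cauchy-Schwarz inequality gives $|2\langle\cos\phi\rangle|\le\eta$ for all profiles and rapidities. For $\Delta M=100$~MeV, $\eta$ is 3.8\% for the $J/\Psi$ and 6.8\% for the $\Psi(2S)$.

Under the conditions of Eq.~\ref{law}, $\vv V=|h|e^{i\delta}\vv U$ and the two amplitudes are fully coherent, even after the integration over impact parameter. Then
\begin{equation}
\label{asym}
2\langle\cos\phi\rangle=-\eta\,\sin\delta\;\frac{2s}{1+s^2}\,,\qquad s=\frac{P\sin\theta}{P_0}\;.
\end{equation}
An imaginary amplitude attains the bound at $s=1$.

The negative sign means that the $\ell^-$ is on average the harder lepton. The difference in transverse momentum is $\eta P_0\approx0.3$~MeV when $S\gg B$ and $\theta\approx90^\circ$. For an event-by-event spread of about 40~MeV, observing it will take at least several $10^5$ events. The charge dependence of the momentum scale must also be controlled to better than $10^{-4}$.

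\section{Conclusions}

The two-photon continuum and coherent vector meson production have been shown to be given by the same two-source amplitude, with the charge density as the target in the first case. For proportional profiles, this fixes the mid-rapidity signal-to-background ratio independently of the impact parameter distribution. It also relates the $\cos2\phi$ modulation of the meson to the $\cos4\phi$ modulation of the continuum. For general profiles, the ratio gives $d\sigma/dt$ with an explicit error bound, and the charge asymmetry gives the phase of the amplitude. The practical limits will be the number of continuum pairs and the treatment of radiation and resolution, which have not been studied here.

\end{document}
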